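\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\T}{{\mathrm{T}}}

\begin{document}

\title[]{On the structure needed for consistency under a misspecified random effects distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We ask when the maximum likelihood estimator of an interest parameter is consistent whatever distribution is assumed for stratum-specific nuisance parameters. Battey and Reid gave sufficient conditions involving a symmetric parametrization, an antisymmetric score and a concave log-likelihood function. We show that the score is unbiased under every such misspecification if and only if its conditional mean, given the minimal sufficient statistic for the nuisance parameter, is free of that parameter. In regular compact models the same condition is necessary and sufficient, without concavity, for consistency under all sufficiently mild misspecification. Unrestricted misspecification is settled in two classes of model. With discrete outcomes, consistency requires the likelihood to factorize. For matched pairs with pair-specific location and scale, it holds if and only if the outcome is scalar and the error density is log-concave. The positive half of that statement extends to unbalanced strata, covariates and a misspecified error density. The conjecture that symmetric parametrization implies antisymmetry is disproved, and replaced by a commutation criterion.

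\medskip \emph{Some key words:} conditional score; log-concavity; matched pairs; mixture model; parameter cut; transformation model.
\end{abstract}

\subsection*{Significance statement}

Differences between families, clinics or individuals are often represented by random effects, with a distribution picked for ease of calculation. In some models a wrong choice leaves the estimated treatment effect on target in large samples, while in others it does not. This paper identifies the feature that separates the two cases when the error is small. For discrete data and for the usual location and scale comparisons, it also does so when the error is arbitrarily large. The criteria can be checked without knowing the true distribution of the random effects.

\section*{Introduction}

When treatments are compared within pairs or other small strata, each stratum brings its own nuisance parameter. These parameters are commonly regarded as a sample from a distribution of convenient form and integrated out. There is seldom a subject-matter reason for the form chosen, so it is important to know when the choice is harmless.

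Battey and Cox \cite{BC} found that, for exponentially distributed pairs, an erroneous gamma assumption does not destroy consistency. Battey and Reid \cite{BR} traced this to the parametrization. Their Proposition 2.1, in the numbering of the arXiv version, gives consistency for matched pairs under three hypotheses: a transformation model is parametrized symmetrically, the score is antisymmetric in the two standardized outcomes, and the log-likelihood function is strictly concave. They conjectured that the first hypothesis implies the second. The third serves to pass from an unbiased score to a consistent estimator, and is restrictive for a mixture likelihood. Their general orthogonality conditions, in Propositions 1.1 and 1.2, are sufficient rather than necessary, and involve the unknown true distribution.

Other results concern particular assumed families, as in Cox and Wong \cite{CW} for counts and Neuhaus et al.~\cite{NKH} for binary pairs; McCulloch and Neuhaus \cite{MN} review the area. Lindsay \cite{L82,L83,L85} developed the conditional score for mixture models. Lancaster \cite{Lan} and Arellano and Bonhomme \cite{AB} studied how the parametrization and the weight function affect the bias of an integrated likelihood as strata become large. Quasi-likelihood estimators for transformation models were treated by Newey and Steigerwald \cite{NS}, using symmetry and unimodality, and by Gouri\'eroux et al.~\cite{GMZ}, who enlarge the model by group parameters that absorb the bias. Recent work eliminates the nuisance parameters by projection \cite{BJW} or invariance \cite{Zhang}, or uses their elimination to assess the model \cite{BR26}. We know of no earlier characterization of the models in which the unmodified random effects likelihood can be relied upon.

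Section \ref{secCondition} gives a necessary and sufficient condition for an unbiased score, and shows that it also characterizes consistency under mild misspecification. Section \ref{secDiscrete} solves the discrete case completely, and \S\ref{secGroup} settles the conjecture. In \S\ref{secLogConcave} the concavity hypothesis is removed for location and scale problems, and the exact range of validity is found. Examples are in \S\ref{secExamples}, and \S\ref{secDiscussion} states what remains open. All proofs are in Appendix \ref{secProofs}.

\section{Consistency in general random effects models}

\subsection{A necessary and sufficient condition}\label{secCondition}

The outcomes $Y_1,\ldots,Y_n$ from $n$ strata are independent. Given its nuisance parameter $\gamma\in\Gamma$, a stratum has density $p(y;\psi,\gamma)>0$, jointly measurable, with respect to a $\sigma$-finite measure written $dy$. The interest parameter ranges over a set $\Psi\subset\RR^d$, open and convex unless stated otherwise. For a distribution $h$ on $\Gamma$ let
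\[
p_{\psi,h}(y)=\int p(y;\psi,\gamma)\,h(d\gamma).
\]
The true density is $m=p_{\psi^*,\mu}$, and $K(\psi,h)=\EE_m\log(m/p_{\psi,h})$ is the Kullback--Leibler divergence. The assumed model is specified by a class $\HH$ of distributions, parametric or not, which need not contain $\mu$. The estimator $(\hat\psi,\hat h)$ brings $\sum_i\log p_{\psi,h}(Y_i)$ within a fixed constant of its supremum over $\Psi\times\HH$. Our results apply to every such choice.

\begin{definition}[robustness]\label{defRobust}
The parametrized model is \emph{robust} if $\hat\psi$ is consistent whenever $\psi^*\in\Psi$, $\HH=\{h\}$, the distributions $\mu$ and $h$ have finite support, and $K(\psi^*,h)<\infty$.
\end{definition}

This asks as little as possible of consistency under arbitrary misspecification, which strengthens the negative results. The positive results will cover general $\mu$ and $\HH$.

Until \S\ref{secLogConcave} we assume that $p$ is continuously differentiable in $\psi$ and that, for each $\gamma$, every point of $\Psi$ has a neighbourhood $N$ with
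\begin{equation}\label{eqR}
\int \sup_{\psi\in N}p(y;\psi,\gamma)\,\sup_{\psi\in N}\|\nabla_\psi\log p(y;\psi,\gamma)\|\,dy<\infty .
\end{equation}
At $\psi^*$, write $p_\gamma$ for the density, $\dot p_\gamma$ for its gradient, $s_\gamma=\dot p_\gamma/p_\gamma$ for the score and $\EE_\gamma$ for expectation. Then $\EE_\gamma(s_\gamma)=0$. Write $p_h=p_{\psi^*,h}$, with expectation $\EE_h$. If $\iint\|\dot p_\gamma\|\,dy\,h(d\gamma)<\infty$, the score under $h$ is $s_h=\int\dot p_\gamma\,h(d\gamma)/p_h$. Let $\TT$ be the $\sigma$-field generated by the ratios $p_\gamma/p_{\gamma'}$. It is minimal sufficient for $\gamma$ when $\psi^*$ is known.

\begin{definition}[mean cut]\label{defMeanCut}
The model has a \emph{mean cut} at $\psi^*$ if $\EE_\gamma(s_\gamma\mid\TT)$ is the same for all $\gamma$, up to null sets.
\end{definition}

A parameter cut, in the usage of \cite{BR}, is a factorization
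\begin{equation}\label{eqCut}
p(y;\psi,\gamma)=a(y;\psi)\,b(y;\gamma).
\end{equation}
It makes the score itself free of $\gamma$. A mean cut asks this only after averaging over the outcomes that carry the same information about $\gamma$. Neither $\mu$ nor $\HH$ appears in the definition.

\begin{example}\label{exRun}
In the example of \cite{BC,BR}, the two members of a pair have independent exponential outcomes of rates $\gamma\psi$ and $\gamma/\psi$. With $u_1=\psi y_1$ and $u_0=y_0/\psi$, the $\sigma$-field $\TT$ is generated by $u_1+u_0$, and $s_\gamma=-\gamma(u_1-u_0)/\psi$. The conditional mean is zero, so there is a mean cut, although \eqref{eqCut} fails.
\end{example}

\begin{proposition}\label{propMain}
The following are equivalent.
\begin{itemize}
\item[(a)] The model has a mean cut at $\psi^*$.
\item[(b)] $\EE_\mu(s_h)=0$ for all $\mu$ and $h$ such that $s_h$ is defined and integrable.
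\item[(c)] $\EE_\gamma(s_h)=0$ for every finitely supported $h$ and every $\gamma$ in its support.
\end{itemize}
If they fail, there are a finitely supported $\mu$ and a point $\gamma$ of its support such that, for all sufficiently small $t>0$, assuming the distribution $(1-t)\mu+t1_\gamma$ makes $\hat\psi$ inconsistent. Here $1_\gamma$ is the unit mass at $\gamma$. In particular, a robust model has a mean cut at every $\psi^*$.
\end{proposition}

Condition (c) says that $\psi$ is orthogonal, in the ordinary sense, to the weights of every correctly specified finite mixture. Differentiating (b) along a smooth family $h_\lambda$ gives the $m$-orthogonality of \cite{BR}.

\begin{remark}
If $\TT$ is complete, the common conditional mean must be zero, so that the score equals the conditional score. The equivalence in that case is implicit in Lindsay's theory \cite{L82,L83}. Completeness is not assumed here, and it typically fails for location pairs. The main step is to deduce orthogonality to all functions of the likelihood ratios from (c), which appears to give orthogonality only to their linear combinations.
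\end{remark}

Without a mean cut, then, arbitrarily slight misspecification can produce inconsistency. With one, slight misspecification produces no asymptotic bias at all. We prove this under the following regularity conditions.

\begin{itemize}
\item[(W1)] $\Psi$ is compact and convex with $\psi^*$ in its interior, and $\Gamma$ is a compact metric space. The function $\log p$ and its first two $\psi$-derivatives are continuous in $(\psi,\gamma)$. With suprema over $\Psi\times\Gamma$,
\[
\int(1+B)\sup p\;dy<\infty,\qquad B=\sup\bigl(|\log p|+\|\nabla_\psi\log p\|^2+\|\nabla^2_\psi\log p\|\bigr).
\]
\item[(W2)] For all $h$ and $h'$, the identity $p_{\psi,h}=p_{\psi^*,h'}$ almost everywhere implies $\psi=\psi^*$, and $\EE_h(s_hs_h^\T)$ is nonsingular.
\end{itemize}

\begin{proposition}\label{propLocal}
Under \emph{(W1)} and \emph{(W2)}, the model has a mean cut at $\psi^*$ if and only if the following holds. For every $\mu$ there is an $\eta>0$ such that $\hat\psi\to\psi^*$ almost surely for every class $\HH$ with $\inf_{h\in\HH}K(\psi^*,h)<\eta$.
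\end{proposition}

The estimator here is the global maximizer. No concavity is required, $\HH$ need have no smoothness, and $\hat h$ need not converge.

\subsection{Discrete outcomes}\label{secDiscrete}

In Example \ref{exRun} the level sets of the sufficient statistic turn continuously as $\psi$ varies, and the score averages out along them. A countable sample space leaves no room for such motion.

\begin{proposition}\label{propDiscrete}
Let the sample space be countable. The model has a mean cut at every $\psi^*$ if and only if it factorizes as in \eqref{eqCut}. Hence, provided that $\hat\psi$ is consistent when a finitely supported $\mu$ is known, the model is robust if and only if \eqref{eqCut} holds. In that case $\hat\psi$ can be computed without reference to $\HH$.
\end{proposition}

Thus the factorization, presented in \cite{BR} as the strongest and simplest source of robustness, is the only source for discrete data.

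\subsection{Symmetric parametrizations and commutation}\label{secGroup}

Let a matrix Lie group $G$ act on a sample space and on $\Gamma$, so that $gU$ has density $f(\cdot\,;g\gamma)$ when $U$ has density $f(\cdot\,;\gamma)>0$. Suppose that each family $g\mapsto f(\cdot\,;g\gamma)$ is continuously differentiable and satisfies \eqref{eqR} in local coordinates. For $\xi$ in the Lie algebra of $G$ put
\[
D_\xi(u;\gamma)=\frac{d}{dt}\log f(u;e^{t\xi}\gamma)\Big|_{t=0},
\]
which is linear in $\xi$. To exclude redundant parameters, assume that only $\xi=0$ makes $D_\xi(\cdot\,;\gamma)$ vanish almost everywhere for all $\gamma$.

A stratum consists of $k$ outcomes $g_j(\psi)U_j$, where the maps $g_j$ are smooth and, given $\gamma$, the $U_j$ are independent with density $f(\cdot\,;\gamma)$. The \emph{symmetric parametrization} of \cite{BR} is the case of a pair with $g_1=g$ and $g_0=g^{-1}$. The score is \emph{antisymmetric} if, for every $\gamma$, it changes sign when $u_1$ and $u_0$ are exchanged. Write $\partial_r$ for differentiation with respect to the $r$th component of $\psi$.

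\begin{proposition}\label{propGroup}
\emph{(i)} The model has a mean cut at $\psi$ if and only if
\begin{equation}\label{eqBalance}
\sum_j g_j^{-1}\partial_rg_j=0\qquad(r=1,\ldots,d).
\end{equation}
For a symmetric parametrization, this is equivalent to antisymmetry of the score, and holds if and only if $g$ commutes with every $\partial_rg$.

\emph{(ii)} Let $\Gamma=G$, acted on by left multiplication, and suppose that $D_\xi(\cdot\,;\theta)$ is non-null for each $\xi\neq0$ and each $\theta$. Consider independent outcomes with densities $f(\cdot\,;\theta)$ and $f(\cdot\,;\tau(\psi)\theta)$, where the treatment effect $\tau:\Psi\to G$ is smooth. Allow any smooth reparametrization $\theta=c(\psi,\gamma)$ in which each $c(\psi,\cdot)$ is a diffeomorphism of $G$. Some such reparametrization has a mean cut at every $\psi$ if and only if the matrices $\omega_r=\tau^{-1}\partial_r\tau$ commute with one another at every $\psi$.
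\end{proposition}

The conjecture of \cite[\S1.3]{BR} is therefore true for commutative groups and for one-parameter subgroups. It is false in general, as Example \ref{exAffine} shows. By (ii), a suitable parametrization always exists for scalar $\psi$. For vector $\psi$ the obstruction is an instance of the integrability problem for orthogonal parameters noted by Cox and Reid \cite{CR}.

\subsection{Log-concavity in place of a concave log-likelihood function}\label{secLogConcave}

We now allow misspecification of any size. Each stratum has $k$ real outcomes $Y$ and a $k\times d$ covariate matrix $X$ with rows $x_j^\T$. The strata are independent and identically distributed, with $k$ bounded but possibly random. The columns of $X$ sum to zero, which is \eqref{eqBalance} for translations, and $\mathrm{pr}(X\delta\neq0)>0$ for every $\delta\neq0$. The assumed model has $\Psi=\RR^d$, $\gamma=(\alpha,\sigma)$ and
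\begin{equation}\label{eqLS}
p(y;\psi,\gamma)=\prod_{j=1}^k\frac1\sigma f\Bigl(\frac{y_j-x_j^\T\psi-\alpha}{\sigma}\Bigr).
\end{equation}

\begin{proposition}\label{propGlobal}
Let $f$ be a positive log-concave density, and let $\HH$ be any class of distributions on $\RR\times[\sigma_0,\infty)$, where $\sigma_0>0$. Suppose that, given $X$ and a latent variable, the components of $Y-X\psi^*$ are independent with a common positive log-concave density, which may depend on $X$ and on the latent variable. If $\EE\log p_{\psi,h}(Y)>-\infty$ for some $\psi$ and some $h\in\HH$, then $\hat\psi\to\psi^*$ almost surely.
\end{proposition}

The distribution of the stratum effects, their independence of the covariates, the dispersion and the shape of the error density may all be misspecified at once. The bound on $\sigma$ keeps the likelihood bounded. The integrability condition cannot be omitted, by Example \ref{exHeavy}. Scale models are covered on taking logarithms. The proof uses a reflection argument in the tradition of Anderson \cite{And} and Marshall and Olkin \cite{MO}, together with the compactification of Kiefer and Wolfowitz \cite{KW}. Centring covariates within strata is a familiar device; see Neuhaus and McCulloch \cite{NM}.

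One might hope to dispense with log-concavity, or to allow vector outcomes. Neither is possible. Consider pairs in $\RR^d$,
\begin{equation}\label{eqPairs}
Y_1=\alpha+\psi+A\varepsilon_1,\qquad Y_0=\alpha-\psi+A\varepsilon_0,\qquad\gamma=(\alpha,A),
\end{equation}
where $\Psi=\RR^d$, $A$ is a $d\times d$ matrix of positive determinant, and $\varepsilon_1,\varepsilon_0$ are independent with density $f$. Assume that $f$ is positive, continuous and bounded, with
\begin{equation}\label{eqE}
\EE\sup_{\|a\|\le c,\;0\le\sigma\le1/2}|\log f(a+\sigma\varepsilon_1)|<\infty\qquad(c>0).
\end{equation}
This holds for Student densities and for every positive log-concave density.

\begin{proposition}\label{propSharp}
Model \eqref{eqPairs} is robust if and only if $d=1$ and $f$ is log-concave.
\end{proposition}

For smooth $f$ these models all have symmetric parametrizations, antisymmetric scores and mean cuts. In the cases that fail, $\psi^*$ solves the expected score equation but does not maximize the expected log-likelihood. With $d\ge2$ and a pair-specific covariance matrix, even the normal model fails.

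\section{Examples}\label{secExamples}

\subsection{Matched pairs}

\begin{example}[continuation of Example \ref{exRun}]\label{exHeavy}
Under a gamma assumption with shape $\kappa$ and rate $\rho$, a pair contributes
\[
-(\kappa+2)\log(\psi y_1+y_0/\psi+\rho)
\]
to the log-likelihood, apart from terms free of $\psi$. This is not concave in $\psi$. However, the logarithm of a unit exponential variable has the log-concave density $\exp(v-e^v)$. Proposition \ref{propGlobal}, applied to the log outcomes, gives strong consistency whenever $\EE|\log\gamma|<\infty$. It also covers any other assumed family with a finite expected log-likelihood somewhere, and gamma, Weibull, log-normal or log-logistic outcomes.

Some integrability is needed. If $\HH=\{1_1\}$, then
\[
(\hat\psi/\psi^*)^2=\sum\nolimits_i w_iE_{i0}\Big/\sum\nolimits_i w_iE_{i1},
\]
where $w_i=1/\gamma_i$ and the $E_{ij}$ are independent unit exponentials. Let $\mathrm{pr}(w_i>x)=1/\log x$ for $x\geq e$. For such a slowly varying tail, $\max_iw_i/\sum_iw_i\to1$ in probability \cite{Dar}. The displayed ratio then converges in distribution to $E_{10}/E_{11}$.
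\end{example}

\begin{example}[Cauchy pairs]\label{exCauchy}
Take $d=1$, $A=1$ and $f$ standard Cauchy in \eqref{eqPairs}. Proposition \ref{propLocal} applies when $\psi$ and $\alpha$ are confined to compact intervals. Now let the assumed distribution put all its mass at $\alpha=0$, and the true one at $\alpha=c$. The Poisson integral formula gives $\EE\log\{1+(x+\varepsilon_1)^2\}=\log(4+x^2)$. Up to a constant, the expected log-likelihood at $\psi^*+\delta$ is therefore
\[
-\log\{4+(c-\delta)^2\}-\log\{4+(c+\delta)^2\}.
\]
Its maximum is at $\delta=0$ when $|c|\le2$, and at $\delta=\pm(c^2-4)^{1/2}$ otherwise. So the estimator is consistent up to a threshold of misspecification, beyond which the true value becomes a local minimum.
\end{example}

\begin{example}[failure of antisymmetry]\label{exAffine}
The location-scale parametrization proposed in \cite[\S1.3]{BR} has $g_\psi u=au+b$ with $\psi=(a,b)$. Thus $u_1=(y_1-b)/a$ and $u_0=ay_0+b$. For standard normal $U_j$ the score for $b$ is $u_1/a-u_0$, which is antisymmetric only if $a=1$.

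The failure affects consistency. Let $a=2$ be known, and assume the $U_j$ to be standard normal when they are in fact $N(\alpha,1)$. The parametrization is symmetric and the log-likelihood is strictly concave, but $\hat b\to b^*-2\alpha/5$.

When both $a$ and $b$ are unknown, $\tau=g_\psi^2$ is a diffeomorphism onto the affine group. The matrices $\omega_1,\omega_2$ then span its non-commutative Lie algebra. By Propositions \ref{propMain} and \ref{propGroup}(ii), no smooth reparametrization of the nuisance parameter makes the model robust.
\end{example}

\subsection{Unbalanced two-group problems}

Suppose a stratum has $r_1$ treated and $r_0$ untreated individuals. Give them covariate values $r_0/(r_0+r_1)$ and $-r_1/(r_0+r_1)$ respectively, so that $\psi$ is the treatment difference. Proposition \ref{propGlobal} then applies, with $(r_1,r_0)$ varying between strata. For exponential failure times this gives a consistent estimator of the log rate ratio from all the observations. The treatment of unbalanced strata in \cite[\S2.2]{BR} uses only the first failure in each group.

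\subsection{Binary pairs and counts}

\begin{example}[logistic pairs]
Let two independent binary outcomes have log odds $\theta+\psi$ and $\theta$, where $\theta=c(\psi,\gamma)$ takes at least three values for each $\psi$. If \eqref{eqCut} holds, then $e^\theta=a(\psi)t(\gamma)$, because $e^\theta$ is a ratio of two cell probabilities. The reciprocal of the probability of two zeros, $(1+at)(1+ae^\psi t)$, must also factorize. The quadratics in $t$ for two values $\psi,\psi'$ are then proportional, and comparing their roots gives $|\psi|=|\psi'|$. This cannot hold throughout an interval. Hence no parametrization of logistic matched pairs is robust.
\end{example}

\begin{example}[Poisson counts]\label{exPoisson}
Let two independent counts have means $\rho\pi(\psi)$ and $\rho\{1-\pi(\psi)\}$, where $\rho=\rho(\psi,\gamma)$ varies with $\gamma$. Factorization requires both $\rho$ and $\log\rho$ to be sums of a function of $\psi$ and a function of $\gamma$. This happens precisely when $\rho$ is free of $\psi$. The orthogonal parametrization by the expected total, used by Lancaster \cite{Lan}, is therefore the only robust one. The symmetric choice of means $\gamma\psi$ and $\gamma/\psi$ is not robust.
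\end{example}

\section{Discussion}\label{secDiscussion}

\subsection{Particular assumed families}

Our necessary conditions concern consistency for every assumed distribution. A particular family can succeed without a mean cut, as the gamma family does for the counts of Example \ref{exPoisson}; see \cite{CW}. Also, if $\HH$ is invariant under the group, a reparametrization $\gamma\mapsto c(\psi)\gamma$ common to all strata leaves the set of fitted densities unchanged, and so cannot affect $\hat\psi$. The parametrization matters when $\HH$ lacks this invariance, or when the centring differs between strata.

The counterexamples fix $h$ for simplicity. They rest on strict inequalities between expected log-likelihoods, so they persist if the weights of $h$ are estimated within a sufficiently small range.

\subsection{What is not settled}

For a general continuous model we have characterized unbiasedness of the score and, under (W1) and (W2), consistency under mild misspecification. We do not have a structural characterization of consistency under unrestricted misspecification in that generality. Proposition \ref{propSharp} shows that a mean cut is not enough, and that the answer depends on the global shape of the density and on the dimension. Its converse half uses the presence of a scale among the nuisance parameters, and we make no claim that log-concavity is necessary when the scale is known. Misspecification of forms other than those described above is not considered.

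\appendix
\section{Derivations}\label{secProofs}

\subsection{Two lemmas}

The first lemma is Wald's argument \cite{Wald}, in the form needed here.

\begin{lemma}\label{lemWald}
Let $\Theta_0$ be dense in a separable metric space $\Theta$, and let $l_\theta(z)\in[-\infty,\infty)$ be continuous in $\theta\in\Theta_0$. For independent copies $Z_i$ of $Z$, let $\hat\theta_n$ bring $\sum_{i\le n} l_\theta(Z_i)$ within a fixed constant of its supremum over $\Theta_0$. Call $\theta\in\Theta$ \emph{excluded} if $l$ is bounded above near $\theta$ by an integrable function, and
\[
\EE\limsup_{\theta'\to\theta}l_{\theta'}(Z)<\EE\,l_{\theta_1}(Z)\quad\text{for some }\theta_1\in\Theta_0 .
\]
Every compact set of excluded points has a neighbourhood that, almost surely, contains $\hat\theta_n$ for only finitely many $n$.
\end{lemma}

\begin{proof}
The supremum of $l$ over the points of $\Theta_0$ in a ball about $\theta$ is measurable, by separability. It decreases to the upper limit as the ball shrinks. By monotone convergence, its expectation is less than $\EE\,l_{\theta_1}(Z)$ for some ball. The strong law shows that $\hat\theta_n$ eventually avoids that ball. Finitely many such balls cover the compact set.
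\end{proof}

We use the standard facts that a positive log-concave density is continuous and bounded, decays at least exponentially, has finite entropy, and has log-concave marginals \cite{Pre}.

\begin{lemma}\label{lemReflect}
Let $f_0$ and $f$ be positive log-concave densities on $\RR$, and $h$ a nonzero finite measure on $\RR\times[\sigma_0,\infty)$. For $u,a\in\RR^k$ put
\[
q_h(u)=\int\prod_{j=1}^k\frac1\sigma f\Bigl(\frac{u_j-\alpha}{\sigma}\Bigr)h(d\alpha,d\sigma),\qquad
J(a)=\int\prod_{j=1}^kf_0(u_j)\,\log q_h(u-a)\,du .
\]
If $\sum_ja_j=0$, $a\neq0$ and $J(a)>-\infty$, then $J(0)>J(a)$.
\end{lemma}

\begin{proof}
Call a function of $z\in\RR$ \emph{peaked} if it is even, nonincreasing in $|z|$, and strictly decreasing for all large $|z|$. For any $t$, the function $f(t+z)f(t-z)$ is even, positive and log-concave, and tends to zero. It is therefore peaked, and is strictly decreasing beyond any $z>0$ at which it is below its value at zero. A finite mixture integral of such functions is also peaked, since for some $R$ a set of components of positive measure is strictly decreasing beyond $R$.

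Choose $i,j$ with $a_i>0>a_j$. Let $a'$ agree with $a$ except that $a'_i=a_i+a_j$ and $a'_j=0$. Put
\[
w=(a_i-a_j)/2,\qquad w'=(a_i+a_j)/2,\qquad b=(w+w')/2,
\]
so that $w'<w$ and $b>0$. Write $u_i=t+z$ and $u_j=t-z$, and hold $t$ and the other coordinates fixed. Then $\prod_lf_0(u_l)=\pi(z)$ and
\[
\log q_h(u-a)=\varphi(z-w),\qquad\log q_h(u-a')=\varphi(z-w'),
\]
where $\pi$ and $\varphi$ are peaked.

Pair each $z<b$ with $z^*=2b-z$. Then $\varphi(z^*-w)=\varphi(z-w')$ and $\varphi(z^*-w')=\varphi(z-w)$. The joint contribution of $z$ and $z^*$ to the integrand of $J(a')$ therefore exceeds their contribution to that of $J(a)$ by
\[
\{\pi(z)-\pi(z^*)\}\{\varphi(z-w')-\varphi(z-w)\}.
\]
Since $|z|<|z^*|$ and $|z-w'|<|z-w|$, both factors are nonnegative. Both are positive for all sufficiently negative $z$. As $q_h$ is bounded and $J(a)$ is finite, integration gives $J(a')>J(a)$. The vector $a'$ has zero sum and fewer nonzero coordinates than $a$, so repeating the step reaches $0$.
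\end{proof}

\subsection{Proof of Proposition \ref{propMain}}

\begin{proof}
The equivalences can be proved one component of the score at a time, so we treat the score as scalar.

\emph{(a) implies (b).} Let $r$ be the common conditional mean. Then $\EE_\gamma(r)=0$, and $\int_C\dot p_\gamma\,dy=\int_Crp_\gamma\,dy$ for all $C\in\TT$ and all $\gamma$. Integration with respect to $h$ gives $\EE_h(s_h\mid\TT)=r$. Since $\TT$ remains sufficient for mixtures, $p_\mu/p_h$ has a $\TT$-measurable version. If $s_h$ is integrable under $p_\mu$, it follows that $r$ is too, and
\[
\EE_\mu(s_h)=\EE_h\{(p_\mu/p_h)s_h\}=\EE_h\{(p_\mu/p_h)r\}=\int\EE_\gamma(r)\,\mu(d\gamma)=0 .
\]

\emph{(b) implies (c).} The expectation in (c) exists because $p_\gamma/p_h$ is bounded.

\emph{(c) implies (a).} Fix distinct $\gamma_1,\ldots,\gamma_k$, with densities $p_j$ and scores $s_j$. Let $\bar p=k^{-1}\sum_jp_j$, with score $s$ and expectation $\EE$. Put
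\[
x_j=p_j/\bar p,\qquad v_j=x_j(s_j-s).
\]
The vector $x$ is bounded, $\sum_jx_j=k$, and each $v_j$ is integrable. For $a\in\RR^k$ and small $|t|$, let $h$ have weights proportional to $k^{-1}+ta_j$. Then
\[
s_h=s+\frac{t\,a^\T v}{1+t\,a^\T x}.
\]
By (c), $\EE(x_ls_h)=0$ for every $l$ and all small $|t|$. Expanding in powers of $t$, which is justified by the boundedness of $x$, gives
\[
\EE\{x_l\,(a^\T v)(a^\T x)^j\}=0\qquad(j=0,1,\ldots).
\]
Powers of linear forms span the polynomials. Hence, for every polynomial $P$,
\begin{equation}\label{eqPoly}
\EE\{x_l\,v^\T\nabla P(x)\}=0 .
\end{equation}
Summing over $l$ gives $\EE\{v^\T\nabla P(x)\}=0$ for every polynomial $P$. Apply this to $x_lP(x)$ and subtract \eqref{eqPoly}. The result is $\EE\{v_lP(x)\}=0$. Since $x$ is bounded, $\EE(v_l\mid x)=0$.

Now let $b=p_1p_2/(p_1+p_2)$. We have $b(s_1-s_2)=\bar p\,(x_2v_1-x_1v_2)/(x_1+x_2)$, so
\begin{equation}\label{eqPairwise}
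\int_Cb\,(s_1-s_2)\,dy=0
\end{equation}
for every $C$ in the $\sigma$-field generated by $x$. As the finite set varies over those containing $\gamma_1$ and $\gamma_2$, these $\sigma$-fields together form an algebra generating $\TT$. The integrand in \eqref{eqPairwise} is integrable and does not depend on the finite set. Thus \eqref{eqPairwise} holds for all $C\in\TT$.

The ratios $b/p_1$ and $b/p_2$ are positive, bounded and $\TT$-measurable. We may therefore replace $s_j$ by $\EE_{\gamma_j}(s_j\mid\TT)$ in \eqref{eqPairwise}, for $j=1,2$. It follows that the validity of \eqref{eqPairwise} on $\TT$ is equivalent to equality of these two conditional means. This proves (a).

\emph{Inconsistency.} If (c) fails, choose a finitely supported $\mu$ and a support point $\gamma$ with $\EE_\gamma(s_\mu)\neq0$. For $h=(1-t)\mu+t1_\gamma$,
\[
0=\EE_h(s_h)=(1-t)\EE_\mu(s_h)+t\,\EE_\gamma(s_h).
\]
By dominated convergence $\EE_\gamma(s_h)\to\EE_\gamma(s_\mu)$ as $t\to0$. Hence $\EE_\mu(s_h)\neq0$ for all small $t>0$. Note also that $K(\psi^*,h)\le-\log(1-t)$.

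Fix such an $h$, and let $l_\psi=\log(p_{\psi,h}/p_h)$. Take a ball $N$ about $\psi^*$ on which \eqref{eqR} holds for all the support points, and let $W_\gamma$ be the integrand there. The inequality $\log x\le x-1$ for an upper bound, and Jensen's inequality for a lower bound, give
\[
|l_\psi|\le\|\psi-\psi^*\|\int W_\gamma\,h(d\gamma)\big/p_h\qquad(\psi\in N).
\]
The right side is integrable under $p_\mu\le p_h/(1-t)$. So $\EE_\mu(l_\psi)$ has the nonzero gradient $\EE_\mu(s_h)$ at $\psi^*$, and is positive at some nearby point. Therefore $\psi^*$ is excluded in the sense of Lemma \ref{lemWald}.
\end{proof}

\subsection{Proof of Proposition \ref{propLocal}}

\begin{proof}
Necessity follows from Proposition \ref{propMain}, because the divergence $K(\psi^*,h)$ in its counterexample tends to zero with $t$.

For sufficiency, give the set $\mathcal P$ of distributions on $\Gamma$ its weak topology, in which it is compact and metrizable. The Hessian of $\log p_{\psi,h}$ in $\psi$ is the posterior mean of $\nabla^2_\psi\log p$ plus the posterior covariance of $\nabla_\psi\log p$. By (W1), $\log p_{\psi,h}$ and its first two $\psi$-derivatives are thus continuous on $\Psi\times\mathcal P$ and bounded by a multiple of $1+B$. Consequently $K$ and its first two $\psi$-derivatives are continuous.

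By (W2), the compact set $\{K=0\}$ has the form $\{\psi^*\}\times\mathcal P_0$. On this set $m=p_h$, so the Hessian of $K$ is $\EE_h(s_hs_h^\T)$, which is positive definite. Choose an open ball $N$ about $\psi^*$, with closure in the interior of $\Psi$, and an open set $V\supset\mathcal P_0$, such that the Hessian is positive definite on $N\times V$. Proposition \ref{propMain}(b) gives $\nabla_\psi K(\psi^*,h)=0$ for all $h$. Hence
\[
K(\psi,h)>K(\psi^*,h)\qquad(\psi\in N\setminus\{\psi^*\},\ h\in V).
\]

Let $\eta>0$ be the minimum of $K$ outside $N\times V$, and suppose that $\inf_\HH K(\psi^*,h)<\eta$. Every minimizer of $K$ over $\Psi\times\overline\HH$ lies in $N\times V$, and so has $\psi=\psi^*$. Replacing $\HH$ by its closure does not change the supremum of the likelihood. Lemma \ref{lemWald}, applied to the compact sets $\{\|\psi-\psi^*\|\ge\epsilon\}$ in $\Psi\times\overline\HH$, completes the proof.
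\end{proof}

\subsection{Proof of Proposition \ref{propDiscrete}}

\begin{proof}
Under \eqref{eqCut} the score is free of $\gamma$, and so is its conditional mean, by sufficiency.

Conversely, suppose that there is a mean cut everywhere. Fix $\gamma_1,\gamma_2$ and a line segment $\psi(t)$ in $\Psi$, and put
\[
L_y(t)=\log\{p(y;\psi(t),\gamma_1)/p(y;\psi(t),\gamma_2)\}.
\]
Fix $y$. The set $C_t=\{z:L_z(t)=L_y(t)\}$ belongs to $\TT$ at $\psi(t)$. By \eqref{eqPairwise},
\[
\sum_{z\in C_t}b_z(t)L_z'(t)=0,
\]
with positive summable weights $b_z(t)$.

For each $z$, the values of $t$ at which $L_z=L_y$ but $L_z'\neq L_y'$ are isolated zeros of $L_z-L_y$, and so are countable. There are only countably many $z$. Outside a countable set of $t$, therefore, all the derivatives in the sum equal $L_y'(t)$, which must then be zero. By continuity $L_y'$ vanishes identically. Thus $p(y;\psi,\gamma_1)/p(y;\psi,\gamma_2)$ is free of $\psi$, and fixing $\gamma_2$ gives \eqref{eqCut}.

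Robustness now implies \eqref{eqCut} by Proposition \ref{propMain}. Under \eqref{eqCut}, $\hat\psi$ maximizes $\sum_i\log a(Y_i;\psi)$, to within the permitted constant, whatever distribution is assumed. It is therefore an estimator that would be obtained with $\mu$ known.
\end{proof}

\subsection{Proof of Proposition \ref{propGroup}}

\begin{proof}
(i) Fix $\psi^*$ and $r$. Put $u_j=g_j(\psi^*)^{-1}y_j$, let $\xi_j=g_j^{-1}\partial_rg_j$ at $\psi^*$, and let $\xi=\sum_j\xi_j$. Likelihood ratios are unchanged by this transformation of the data, so the $r$th component of the score is $\sum_jD_{\xi_j}(u_j;\gamma)$.

The $u_j$ are exchangeable, and $\TT$ consists, up to null sets, of events symmetric in them. We may therefore average the score over permutations before conditioning. The average is
\begin{equation}\label{eqAverage}
k^{-1}\sum_jD_\xi(u_j;\gamma).
\end{equation}
This is already $\TT$-measurable, being a limit of multiples of log-likelihood ratios between $e^{t\xi}\gamma$ and $\gamma$. Hence \eqref{eqAverage} is the conditional mean of the score. It vanishes if $\xi=0$.

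Conversely, if \eqref{eqAverage} is free of $\gamma$, then $D_\xi(\cdot\,;\gamma)=D$ almost everywhere, for a single function $D$ and all $\gamma$. Integrating along $\gamma_t=e^{t\xi}\gamma$ and using Fubini's theorem gives
\[
f(u;\gamma_t)=f(u;\gamma)e^{tD(u)}
\]
for almost every $u$. Both $f(\cdot\,;\gamma_t)$ and $f(\cdot\,;\gamma_{-t})$ integrate to one, so $\EE_\gamma\cosh(tD)=1$. Thus $D=0$, and $\xi=0$.

For a symmetric parametrization, $\xi=g^{-1}\partial_rg-(\partial_rg)g^{-1}$. This is zero precisely when $g$ and $\partial_rg$ commute. Antisymmetry says that the average \eqref{eqAverage} vanishes for all $\gamma$, which is also equivalent to $\xi=0$.

(ii) Fix $\psi^*$ and $r$, and put $u_0=y_0$ and $u_1=\tau(\psi^*)^{-1}y_1$. Given $\gamma$, these are independent with density $f(\cdot\,;\theta)$, where $\theta=c(\psi^*,\gamma)$. Regard $\beta=(\partial_rc)c^{-1}$ as a smooth function of $\theta$. The $r$th component of the score is
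\[
D_{\beta}(u_0;\theta)+D_{\omega_r+\beta}(u_1;\theta).
\]
As in (i), a mean cut requires $D_{\xi(\theta)}(\cdot\,;\theta)$ to be free of $\theta$, where $\xi(\theta)=\omega_r+2\beta(\theta)$. The argument above, applied for small $|t|$ along an integral curve of $\dot\theta=\xi(\theta)\theta$, shows that this common function is zero. So there is a mean cut everywhere if and only if
\begin{equation}\label{eqPDE}
\partial_rc=-\tfrac12\,\omega_r\,c\qquad(r=1,\ldots,d).
\end{equation}

From the definition of $\omega_r$ we have $\partial_s\omega_r-\partial_r\omega_s=[\omega_r,\omega_s]$. The compatibility condition $\partial_s\partial_rc=\partial_r\partial_sc$ for \eqref{eqPDE} is therefore
\[
0=-\tfrac12(\partial_s\omega_r-\partial_r\omega_s)+\tfrac14[\omega_r,\omega_s]=-\tfrac14[\omega_r,\omega_s].
\]
This proves necessity. If the commutators vanish, the Frobenius theorem gives a $G$-valued solution $c_0(\psi)$ of \eqref{eqPDE} on the convex set $\Psi$. Then $c(\psi,\gamma)=c_0(\psi)\gamma$ is the required reparametrization.
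\end{proof}

\subsection{Proof of Proposition \ref{propGlobal}}

\begin{proof}
Put $U=Y-X\psi^*$ and $\delta=\psi-\psi^*$. With $q_h$ as in Lemma \ref{lemReflect}, a stratum contributes $l_{\delta,h}=\log q_h(U-X\delta)$ to the log-likelihood. This is bounded above by a constant. Let $M(\delta,h)=\EE(l_{\delta,h})$.

Let $\overline\HH$ be the closure of $\HH$ among the sub-probability measures on $\RR\times[\sigma_0,\infty)$, in the vague topology. It is compact and metrizable. The integrand defining $q_h(v)$ is a continuous function of $(\alpha,\sigma)$ vanishing at infinity, and it depends continuously on $v$ in the supremum norm. Hence $l_{\delta,h}$ is continuous on $\Theta_0=\RR^d\times\overline\HH$, with values in $[-\infty,\infty)$. In particular, the supremum of the likelihood is unchanged when $\HH$ is replaced by $\overline\HH$.

Compactify $\RR^d$ by adding a point at infinity in each direction $e$, and let $\Theta$ be the product of this space with $\overline\HH$. We show that every point of $\Theta$ with $\delta\neq0$ is excluded.

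Let $\delta$ be finite and nonzero. If $M(\delta,h)=-\infty$, the point is excluded by the integrability hypothesis. Otherwise $h\neq0$. Condition on $X$ and the latent variable, and apply Lemma \ref{lemReflect} with $a=X\delta$. The coordinates of $a$ sum to zero, $J(a)>-\infty$ almost surely, and $a\neq0$ with positive probability. Therefore $M(0,h)>M(\delta,h)$, and again the point is excluded.

Now consider a point at infinity in direction $e$. If the coordinates of $v$ have range $R>0$, then for each $\alpha$ some $|v_j-\alpha|$ is at least $R/2$. Uniformly in $h$, therefore,
\[
q_h(v)\le\frac2R\,\sup_t|tf(t)|\,\Bigl(\frac{\sup f}{\sigma_0}\Bigr)^{k-1}.
\]
On the event $Xe\neq0$, the vector $Xe$ is not constant, since its coordinates sum to zero. The range of $U-X\delta$ then tends to infinity as $\delta$ approaches the given point, and $l_{\delta,h}\to-\infty$. This event has positive probability, so the point is excluded.

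For each $\epsilon>0$, the set $\{\|\delta\|\ge\epsilon\}$, including the points at infinity, is compact in $\Theta$. Lemma \ref{lemWald} gives the result.
\end{proof}

\subsection{Proof of Proposition \ref{propSharp}}

\begin{proof}
We first verify the claim that a positive log-concave $f$ satisfies \eqref{eqE}. This follows from the boundedness and finite entropy of $f$, and the inequality
\[
\log f(a+\sigma\varepsilon)\ge(1-\sigma)\log f\{a/(1-\sigma)\}+\sigma\log f(\varepsilon).
\]

Let $d=1$ and let $f$ be log-concave. For finitely supported $\mu$, $\EE_m\log m$ is finite. Thus $K(\psi^*,h)<\infty$ implies the integrability condition of Proposition \ref{propGlobal}, and robustness follows.

For the converse, write $M(\delta)$ for the expected log-likelihood at $\psi^*+\delta$. It suffices to find finitely supported $\mu$ and $h$, and a vector $\delta$, with $M(\delta)>M(0)>-\infty$. Indeed, the densities are bounded, so $K(\psi^*,h)$ is then finite and $\psi^*$ is excluded in the sense of Lemma \ref{lemWald}.

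\emph{Case 1: $f$ is not log-concave.} By continuity there are $x$ and $\delta$ with
\[
\log f(x-\delta)+\log f(x+\delta)>2\log f(x).
\]
Let $h$ be the unit mass at $(-x,I)$, and $\mu$ the unit mass at $(0,\sigma I)$. Then
\[
M(\delta)=\EE\log f(x-\delta+\sigma\varepsilon_1)+\EE\log f(x+\delta+\sigma\varepsilon_0).
\]
By \eqref{eqE} and dominated convergence, $M(\delta)>M(0)>-\infty$ for small $\sigma$.

\emph{Case 2: $f$ is log-concave and $d\ge2$.} The assumed density will have two narrow ridges, which overlap at the true parameter value and separate when it is displaced. Let $\mu$ be the unit mass at $(0,I)$. For $L>0$ and $t\ge2$, define $B_0=t^{-2}I$ and
\[
B_\pm u=\bigl(Lu^{(1)}\pm t^{-1}u^{(2)},\;t^{-2}u^{(2)},\ldots,t^{-2}u^{(d)}\bigr)^\T ,
\]
where superscripts denote coordinates. Let $h$ put mass proportional to $(\det B)^{-2}$ at $(0,B^{-1})$, for each $B\in\{B_0,B_+,B_-\}$. The assumed density at $\psi^*+\delta$ is then proportional to
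\begin{equation}\label{eqRidges}
\sum_Bf\{B(\varepsilon_1-\delta)\}\,f\{B(\varepsilon_0+\delta)\},
\end{equation}
with a constant of proportionality free of $\delta$.

Let $e_1,e_2$ be the first two coordinate vectors. We compare $\delta=te_2$ with $\delta=0$, letting $t\to\infty$. In both cases \eqref{eqRidges} is bounded above, and is bounded below by its $B_0$ term, whose logarithm is dominated by \eqref{eqE}. So $M(0)$ is finite and dominated convergence applies. Put
\[
c=f(0)^2,\quad V=(\varepsilon_1^{(1)},\varepsilon_0^{(1)}),\quad \iota=(1,-1),\quad F(v_1,v_0)=f(v_1e_1)f(v_0e_1).
\]
Then
\[
M(te_2)-M(0)\longrightarrow\Delta(L)=\EE\log\frac{c+F(LV+\iota)+F(LV-\iota)}{c+2F(LV)} .
\]

The density $\pi$ of $V$ is positive and log-concave, hence bounded and continuous. The function $F$ is integrable on $\RR^2$, because $f$ decays exponentially. Write $\Phi(x)=\log(1+x/c)$ and $F_\pm(v)=F(v\pm\iota)$. A change of variable and dominated convergence give, as $L\to\infty$,
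\begin{align*}
L^2\Delta(L)&\longrightarrow\pi(0)\int_{\RR^2}\{\Phi(F_++F_-)-\Phi(2F)\}\,dv\\
&=\pi(0)\int_{\RR^2}\{\Phi(F_++F_-)-\tfrac12\Phi(2F_+)-\tfrac12\Phi(2F_-)\}\,dv ,
\end{align*}
where the equality uses translation invariance. By strict concavity of $\Phi$, the last integrand is nonnegative, and is positive wherever $F_+\neq F_-$. That set is open. It is also nonempty, since a positive integrable function cannot be periodic. Thus $\Delta(L)>0$ for some $L$, and then $M(te_2)>M(0)$ for all large $t$.
\end{proof}

\end{document}
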